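\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}[1]{Eq.~(\ref{#1})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Nikolaevskii dynamics in oscillatory chemical media:\\
a proof of the reduction, and its realization with two species}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an oscillatory reaction-diffusion system near a
Turing--Benjamin-Feir point reduces to the Nikolaevskii equation.
On any smooth bounded domain of dimension at most three, the rescaled
dynamics converges in $C^1$, and so does a finite-dimensional attracting
manifold that carries it. Hyperbolic sets of the Nikolaevskii equation
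therefore persist in the chemical system for all time.
We then locate all such points of the nonlocal complex Ginzburg-Landau
equation exactly, at any coupling strength, and prove that they occur in the
three-species systems from which that equation is derived.
Neither a delayed coupling nor a third species is needed: for any two unequal
diffusion constants, some two-species mass-action system reduces to the
Nikolaevskii equation. The same holds for its analogues of every higher even
order.
\end{abstract}

\maketitle

An extended system with a continuous symmetry can pass from a uniform state to
spatiotemporal chaos in a single step. The standard model of this transition is
the Nikolaevskii equation \cite{Nik,Tri},
\begin{equation}
\partial_\tau u=-\nabla^2[\epsilon-(1+\nabla^2)^2]u-|\nabla u|^2 .
\label{nik}
\end{equation}
For small $\epsilon>0$, a band of wavenumbers near $1$ is unstable. This band
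is coupled to long waves, which are almost neutral because any constant may be
added to $u$. The resulting turbulence has been studied through simulations and
amplitude equations \cite{Xi,Mat,Tan05}, and the instability of steady rolls
has recently been treated by computer-assisted proof \cite{Kon}. Its
experimental counterpart is the soft-mode turbulence of nematic liquid crystals
\cite{Kai}.

Oscillatory chemical media were proposed as another setting in
Refs.~\cite{Fuj,TK}. Tanaka \cite{Tan} then obtained \E{nik} from a nonlocal
complex Ginzburg-Landau (CGL) equation near a point where the Turing and
Benjamin-Feir thresholds meet. His derivation is formal and of first order in
the coupling, and it relies on a third species that transmits the coupling with
a delay. The later derivations in Refs.~\cite{Cox,Str} are also formal.
The closest rigorous result we know is due to van Baalen \cite{vB}. For even
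periodic solutions of the ordinary one-dimensional CGL equation, he proved
global bounds and a finite-time approximation by the Kuramoto-Sivashinsky
equation. For general reaction-diffusion systems, Gallay and Scheel \cite{GS}
proved nonlinear stability when the phase diffusion is positive, and gave a
two-species example with sideband and Turing instabilities. We borrow their
coordinates and their splitting of the Floquet spectrum.

In this letter, we prove the reduction for general kinetics, with no assumption
of weak coupling or of a nearby Hopf bifurcation (Theorem~\ref{t1}). The result
includes invariant manifolds, so it gives information for infinite times. We
then verify its hypotheses for the nonlocal CGL equation (Theorem~\ref{t2}),
for the three-species systems of Ref.~\cite{Tan} (Theorem~\ref{t3}), and for
systems with two species, the least possible number (Theorem~\ref{t4}).

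We consider the system
\begin{equation}
\partial_tU=F(U)-\cD(-\nabla^2)U,\qquad \cD(q)=qD+\mathcal K(q),\qquad U\in\R^n .
\label{rd}
\end{equation}
Here $D+D^{\mathsf T}$ is positive definite, and $\mathcal K$ is a bounded
matrix function with $\mathcal K(0)=0$. Reaction-diffusion systems have
$\mathcal K=0$. All data are smooth and depend smoothly on a parameter
$\mu\in\R^{m-1}$, with locally uniform bounds. Throughout, $m\ge3$.

For a $T$-periodic solution $U_0$ of $\dot U=F(U)$, let $M(q)$ be the monodromy
matrix of $\dot v=[F'(U_0)-\cD(q)]v$. We call $\mu^*$ a
{\em Turing--Benjamin-Feir (TBF) point of order $m$} if the following hold
there.
\begin{itemize}
\item[(A)] $U_0$ is a linearly stable limit cycle. We write the eigenvalue of
$M(q)$ near $1$ as $e^{T\lambda(q)}$, with
$\lambda=\lambda_1q+\lambda_2q^2+\cdots$.
\item[(B)] $\lambda_1=\dots=\lambda_{m-1}=0$ and $\beta\equiv-\lambda_m>0$, and
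$M(q)$ has spectral radius less than $1$ for every $q>0$.
\item[(C)] The map $\mu\mapsto(\lambda_1,\dots,\lambda_{m-1})$ is a local
diffeomorphism.
\item[(D)] $\gamma\equiv T^{-1}\int_0^TZ\cdot D_0\ddot U_0\,dt\neq0$. Here
$D_0=\cD'(0)$, and $Z$ is the periodic adjoint solution with
$Z\cdot\dot U_0=1$.
\end{itemize}
The number $\gamma$ is the usual nonlinear coefficient of phase reduction
\cite{K84}. The limiting equation will be
\begin{equation}
\partial_\tau u=p(-\nabla^2)u+f(u),\qquad
f(u)=-|\nabla u|^2+\langle|\nabla u|^2\rangle ,
\label{lim}
\end{equation}
where $p(q)=-q^m+\sum_{j=1}^{m-1}p_jq^j$ has arbitrary real coefficients and
$\langle\cdot\rangle$ is the spatial mean. For $m=3$ and
$p=q[\epsilon-(1-q)^2]$, this is \E{nik} with the mean of $u$ removed.

Let $\Omega$ be a flat torus, or a smooth bounded domain with no-flux walls, of
dimension at most three. Write $\cA=-\nabla^2$ on $\Omega$, with eigenvalues
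$0=\kappa_0<\kappa_1\le\cdots$. Let $H^s$ be the scale of spaces with norms
$\|v\|_s=\|(1+\cA)^{s/2}v\|_{L^2}$, and put $\|\cdot\|=\|\cdot\|_2$.
For small $\nu>0$, use (C) to choose $\mu=\mu^*+O(\nu)$ so that
\begin{equation}
\lambda_j(\mu)=\beta p_j\nu^{m-j},\qquad 1\le j<m .
\label{tune}
\end{equation}
We pose \E{rd} on $\nu^{-1/2}\Omega$. After rescaling space, it is an equation
on $\Omega$ with coupling $\cD_\nu=\cD(\nu\cA)$. With $T$ and $\gamma$
evaluated at $\mu$, put
\[
h=\beta T\nu^m,\qquad \sigma=-\beta\nu^{m-1}/\gamma .
\]
These are the slow time elapsed in one period and the scale of the phase.
For $m=3$, the powers of $\nu$ are those of Ref.~\cite{Tan}.

Let $\Theta$ be the asymptotic phase near the cycle, so that
$\Theta'F=1$, $\Theta(U_0(t))=t$ and $\Theta'(U_0)=Z$. Complete it to a smooth
chart $\Psi(U)=\xi=(\theta,\xi_\perp)$ near $U_0(0)$, with $\xi_\perp=0$ on the
cycle. In this chart, $M(0)$ is block diagonal. Fix a small $q_0>0$. For
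$q\le q_0$, choose a smooth $Q(q)$ with $Q(0)=I$ and
$Q^{-1}MQ=\diag(e^{T\lambda(q)},M_\perp(q))$. Put $Q=I$ for $q>q_0$. We use the
scaled variable $w=(u,w_\perp)\in H^2$ defined by
\[
\Psi(U)=\sigma\,Q(\nu\cA)\,w .
\]
Let $P$ be the return map of \E{rd} to the section $\langle u\rangle=0$, and
let $B_R$ be the ball $\|w\|\le R$ in this section. Finally, put
$\Phi_\tau(w)=(u(\tau),0)$, where $u(\tau)$ solves \E{lim} with $u(0)=u$.

\begin{theorem}\label{t1}
At a TBF point of order $m\ge3$, the following hold for every $p$ and $\Omega$.

(i) Suppose that $\Phi_\tau(w)$ exists and is uniformly bounded for
$0\le\tau\le\tau_*$ and $w$ in a bounded set. Then, on that set, for small
$\nu$ and $0<jh\le\tau_*$,
\begin{equation}
\|P^j(w)-\Phi_{jh}(w)\|+\|dP^j(w)-d\Phi_{jh}(w)\|\le C\nu\,(jh)^{-1/m}.
\label{err}
\end{equation}

(ii) For each $R$, there are $N$, $\nu_0>0$ and $C^1$ manifolds $\cM_\nu$,
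$0\le\nu\le\nu_0$, which are graphs over the first $N$ nonconstant modes of
$u$. For $\nu>0$ we have $P(\cM_\nu\cap B_R)\subset\cM_\nu$. Every forward
orbit of $P$ in $B_R$ approaches $\cM_\nu$ exponentially, and every complete
orbit in $B_R$ lies on it. The manifold $\cM_0$ has the same properties for
$\Phi_\tau$, and $\cM_\nu\to\cM_0$ in $C^1$ on bounded sets.

(iii) In one dimension, \E{lim} has a global attractor $\mathfrak A$. For each
large $R$ and all small $\nu$, the orbits of $P$ from $B_R$ exist for all
$j\ge0$ and are attracted by a compact invariant set
$\mathfrak A_\nu\subset\cM_\nu$. Moreover,
$\sup_{w\in\mathfrak A_\nu}\operatorname{dist}(w,\mathfrak A)\to0$ as
$\nu\to0$.
\end{theorem}

We begin the proof by expanding the return map. The symbol $\lesssim$ denotes
an inequality with a constant independent of $\nu$. Since $\dim\Omega\le3$, the
space $H^2$ is an algebra embedded in $L^\infty\cap W^{1,4}$, and smooth
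functions act smoothly on it. By duality,
\begin{equation}
H^2\cdot H^0\subset H^0,\qquad H^0\cdot H^0\subset H^{-2},\qquad
H^2\cdot H^{-2}\subset H^{-2}.
\label{prod}
\end{equation}
The identity $2\nabla v\cdot\nabla v'=\nabla^2(vv')-v\nabla^2v'-v'\nabla^2v$
then gives
\begin{equation}
\|\nabla v\cdot\nabla v'\|_{-2}\lesssim\|v\|_0\|v'\| .
\label{grad}
\end{equation}
If $|g(q)|\lesssim q^k$ for all $q\ge0$, then $g(\nu\cA)$ maps $H^s$ to
$H^{s-2k}$ with norm $O(\nu^k)$. This applies with $k=1$ to $\cD$ and
$Q^{\pm1}-I$, and with $k=2$ to $\cD-qD_0$.

Let $\Xi(s,\xi)=\Psi(U(T+s))$, where $\Psi(U(0))=\xi$. The operators
$\mathcal K(\nu\cA)$ and $(t\nu\cA D)^ke^{-t\nu\cA D}$ are bounded uniformly in
$t\ge0$ and $\nu$. If we rescale $[0,T+s]$ to $[0,T]$, the Duhamel equation in
$C([0,T];H^2)$ is therefore smooth in $(s,\xi)$, with uniform bounds. By the
implicit function theorem and Gronwall's inequality, so is $\Xi$, on a
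neighborhood of $(0,0)$ independent of $\nu$. Thus
\[
\Xi(0,\xi)=M(\nu\cA)\xi+B(\xi)+O(\|\xi\|^3),\qquad \Xi(s,0)=(s,0),
\]
where $B$ is quadratic and uniformly bounded on $H^2$. Let $B^\theta$ be its
phase component. If $\langle\theta\rangle=0$, the linear term also has zero
mean phase, so the return occurs at
$s=-\langle B^\theta(\xi)\rangle+O(\|\xi\|^3)$. Hence the return map is
\begin{equation}
\xi\mapsto M(\nu\cA)\xi+\widetilde B(\xi)+O(\|\xi\|^3),\qquad
\widetilde B=B-(\langle B^\theta\rangle,0),
\label{ret}
\end{equation}
and the remainder has derivative $O(\|\xi\|^2)$.

To find $B$, write $U=U_0+v_1+v_2+O(\|\xi\|^3)$, where $v_k$ has degree $k$ in
$\xi$ and $\|v_k\|\lesssim\|\xi\|^k$. Put
$[\xi]=\nu\|\xi\|+\|\xi_\perp\|_0$. When $\nu=0$ and $\xi_\perp=0$, the
solution is $U_0(t+\theta)$. Over one period, the propagator of the linearized
equation differs by $O(q)$ from its value at $q=0$. The Duhamel formulas for
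$v_1$ and $v_2$, with \E{prod}, therefore give
\begin{equation}
\|v_1-\dot U_0\theta\|_0\lesssim[\xi],\qquad
\|v_2-\tfrac12\ddot U_0\theta^2\|_0\lesssim\|\xi\|[\xi].
\label{v12}
\end{equation}
Since $\Psi(U_0(T+\theta))=(\theta,0)$ has no quadratic term, it follows that
\begin{equation}
\|B(\xi)\|_0\lesssim\|\xi\|[\xi].
\label{B0}
\end{equation}
For the phase component we use the exact identity
$\partial_t\Theta(U)=1-\Theta'(U)\cD_\nu U$. Because $\cD_\nu U_0=0$, it gives
\[
B^\theta(\xi)=-\int_0^T\bigl\{\Theta''(U_0)(v_1,\cD_\nu v_1)
+Z\cdot\cD_\nu v_2\bigr\}\,dt .
\]
In particular, $\|B^\theta\|_0\lesssim\nu\|\xi\|^2$. Now divide by $\nu$,
replace $v_1$ and $v_2$ by their approximations in \E{v12}, and replace
$\cD_\nu/\nu$ by $-D_0\nabla^2$. By \E{prod}, the error is $O(\|\xi\|[\xi])$ in
$H^{-2}$. Since $\Theta''(U_0)\dot U_0=\dot Z$, what remains is
\[
\theta\nabla^2\theta\int_0^T\frac{d}{dt}(Z\cdot D_0\dot U_0)\,dt
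+|\nabla\theta|^2\int_0^TZ\cdot D_0\ddot U_0\,dt .
\]
The first integral vanishes by periodicity, so
\begin{equation}
\bigl\|\nu^{-1}B^\theta(\xi)-T\gamma|\nabla\theta|^2\bigr\|_{-2}
\lesssim\|\xi\|[\xi].
\label{B1}
\end{equation}
These estimates can be differentiated. Indeed, if a quadratic map is
$O(\|\xi\|[\xi])$, polarization at $\|\xi\|=\|\xi'\|=1$ shows that its bilinear
form is $O(\|\xi\|[\xi']+[\xi]\|\xi'\|)$.

We now pass to the scaled variable. On bounded sets, \E{ret} becomes
\[
P=L+h\cN,\qquad L=(Q^{-1}MQ)(\nu\cA),\qquad
\cN(w)=-\frac{Q^{-1}\widetilde B(Qw)}{T\gamma\nu}+O(\nu^{m-2}),
\]
where the remainder is estimated in $C^1$ with values in $H^2$. It is $O(\nu)$
because $m\ge3$. The term $\nu^{-1}(Q^{-1}-I)\widetilde B$ is bounded in $H^0$,
and by \E{B0} it is $O([w])$ in $H^{-2}$. Together with Eqs.~(\ref{grad}) and
(\ref{B1}), this shows that the phase component $\cN^u$ is bounded in $H^0$ and
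that $\|\cN^u(w)-f(u)\|_{-2}\lesssim\nu+\|w_\perp\|$.

Choose a smooth $\chi$ that equals $1$ on $[0,R^2]$ and $0$ beyond $4R^2$.
Multiply $\cN$ by $\chi(\|w\|^2)$ and $f$ by $\chi(\|u\|^2)$. Nothing changes
inside $B_R$, and we keep the same symbols. Let $\Pi$ project onto the modes of
$u$ with $0<\nu\kappa\le q_0$, and split $w=a+b$ with $a=\Pi w$. An orbit
$w_j=P^j(w_0)$ satisfies
\begin{equation}
a_{j+1}=e^{hp_\nu(\cA)}a_j+hf_\nu(w_j),\qquad b_{j+1}=Lb_j+g_\nu(w_j),
\label{ab}
\end{equation}
where $p_\nu(\kappa)=\lambda(\nu\kappa)/(\beta\nu^m)$. The maps $f_\nu$ into
$H^0$ and $\nu^{1-m}g_\nu$ into $H^2$ are bounded, globally and uniformly in
$\nu$, together with their first derivatives. On bounded sets, the preceding
estimates give
\begin{equation}
\begin{aligned}
\|f_\nu(w)-f(a)\|_{-2}&\lesssim\nu+\|b\|,\\
\|df_\nu(w)w'-df(a)a'\|_{-2}&\lesssim(\nu+\|b\|)\|w'\|+\|b'\|.
\end{aligned}
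\label{cmp}
\end{equation}
By \E{tune} and Taylor's theorem, if $q_0$ is small, then for
$\nu\kappa\le q_0$,
\begin{equation}
|p_\nu(\kappa)-p(\kappa)|\lesssim\nu(1+\kappa)^{m+1},\qquad
p_\nu(\kappa)\le C-\kappa^m/2 .
\label{pnu}
\end{equation}
We also have $\|L^j(1-\Pi)\|\lesssim\vartheta^j$ for some $\vartheta<1$. This
follows from (A) for $q\le q_0$, from (B) and compactness for intermediate $q$,
and from an energy estimate with $D+D^{\mathsf T}>0$ for large $q$.

To prove (i), put $E(\tau)=e^{\tau p(\cA)}$ and
$E_\nu(\tau)=e^{\tau p_\nu(\cA)}\Pi$, acting on functions of zero mean. Let
$0<\tau\le\tau_*$, $\tau'\ge0$ and $|\tau-\tau'|\le h$. Then
\begin{equation}
\begin{aligned}
\|E(\tau)v\|+\|E_\nu(\tau')v\|&\lesssim\tau^{-k/m}\|v\|_{2-2k},&&k=0,1,2,\\
\|E(\tau)v-E_\nu(\tau')v\|&\lesssim\nu\tau^{-(k+1)/m}\|v\|_{2-2k},&&k=0,1.
\end{aligned}
\label{ker}
\end{equation}
These bounds are checked mode by mode. For $\nu\kappa\le q_0$, use \E{pnu} and
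$h\kappa^m\lesssim\nu\kappa$. For the other modes, use $1\lesssim\nu\kappa$.

Write $\tau_j=jh$, and note that $h^{1/m}$ is of order $\nu$. The second
equation in (\ref{ab}) gives
\[
\|b_j\|\lesssim\vartheta^j+\nu^{m-1}\lesssim\nu\tau_{j+1}^{-1/m}.
\]
Since $f$ is bounded in $H^0$, the usual H\"older estimate for analytic
semigroups \cite{Hen} gives $\|u(\tau)-u(\tau_i)\|\lesssim\nu\tau^{-1/m}$ for
$\tau\in(\tau_i,\tau_{i+1}]$. Subtract the Duhamel formulas for $a_j$ and
$u(\tau_j)$, writing $i=\lfloor\tau/h\rfloor$ under the integrals:
\begin{align*}
a_j-u(\tau_j)={}&[E_\nu(\tau_j)-E(\tau_j)]u(0)
+\int_0^{\tau_j}[E_\nu(\tau_j-\tau_{i+1})-E(\tau_j-\tau)]f(u(\tau))\,d\tau\\
&+\int_0^{\tau_j}E_\nu(\tau_j-\tau_{i+1})
\bigl\{[f_\nu(w_i)-f(a_i)]+[f(a_i)-f(u(\tau))]\bigr\}\,d\tau .
\end{align*}
In the braces, estimate the first difference in $H^{-2}$ by \E{cmp}, and the
second in $H^0$. For $m\ge3$, the integral
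$\int_0^{\tau_j}(\tau_j-\tau)^{-2/m}\tau^{-1/m}d\tau$ is bounded. By \E{ker},
the error $e_j=\|w_j-\Phi_{\tau_j}(w_0)\|$ therefore obeys
\[
e_j\lesssim\nu\tau_j^{-1/m}+\int_0^{\tau_j}(\tau_j-\tau)^{-1/m}e_i\,d\tau .
\]
The singular Gronwall inequality \cite{Hen} yields
$e_j\lesssim\nu\tau_j^{-1/m}$.

For unit initial vectors, the solutions $w'_j$ and $u'(\tau)$ of the linearized
equations are bounded by the same inequality. They satisfy the same bound on
$b'_j$ and the same H\"older estimate. We repeat the subtraction, now with the
second line of \E{cmp}. The only new term is $[df(a_i)-df(u(\tau))]u'(\tau)$,
which is $O(\nu\tau^{-1/m})$ in $H^0$ by the bound just proved. This gives
\E{err} for the cut-off systems on every bounded set.

To remove the cutoff, note that \E{ab} gives, for $\tau_j\le1$,
\[
\|w_j\|\le C_0\|w_0\|+C_R(\tau_j^{1-1/m}+\nu^{m-1}),
\]
with $C_0$ independent of $R$. For large $R$, this keeps the orbit inside $B_R$
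on a short interval of slow time independent of $\nu$. From then until
$\tau_*$, \E{err} keeps it there. This proves (i).

For (ii) we use a spectral gap, as in the theory of inertial manifolds
\cite{FST}. We need the following invariant manifold theorem \cite{HPS,CHT}.
Let $L_0$ be self-adjoint on a Hilbert space, with a finite-dimensional
invariant subspace $Y$. Suppose that $L_0\ge\alpha_1$ on $Y$ and
$\|L_0\|\le\alpha_2<\alpha_1$ on $Y^\perp$. Let $G$ be $C^1$, with $G(0)=0$ and
$\operatorname{Lip}(G-L_0)\le c_0(\alpha_1-\alpha_2)$, where $c_0$ is a small
absolute constant. Put $\alpha_0=(\alpha_1+\alpha_2)/2$. Then the points that
have a backward orbit with $\|w_{-k}\|=O(\alpha_0^{-k})$ form an invariant
$C^1$ graph over $Y$, which attracts all orbits at the rate $\alpha_0^k$. Its
tangent vectors are characterized by the same growth condition for the
linearized map. In both cases the growth constant is at most an absolute
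multiple of the norm of the component in $Y$.

Take $Y$ to be the span of the first $N$ modes, $\tau=\kappa_N^{-m}$, and
$L_0=E(\tau)\oplus0$. For large $N$ we may take
$\alpha_1=e^{\tau p(\kappa_N)}<1$ and $\alpha_2=e^{\tau p(\kappa_{N+1})}$.
Weyl's law gives $\kappa_N^{3/2}\ge cN$. Hence
$\kappa_{N+1}-\kappa_N\ge c'\kappa_N^{-1/2}$ for infinitely many $N$, and for
those $N$,
\[
\alpha_1-\alpha_2\ge c''\kappa_N^{-3/2}.
\]
For the cut-off systems, let $G_\nu=P^{\lfloor\tau/h\rfloor}$ and
$G_0=\Phi_\tau$. Equations (\ref{ab}) and (\ref{ker}) and the global derivative
bounds give
\[
\operatorname{Lip}(G_\nu-L_0)\le C_R\tau^{1-1/m}+o(1)
\le C_R\kappa_N^{-2}+o(1)\qquad(\nu\to0),
\]
and likewise for $G_0$. Thus the theorem applies if we first fix a large $N$
and then take $\nu$ small. Call the resulting graphs $\cM_\nu$. The cut-off map
$P$ is Lipschitz, fixes $0$ and commutes with $G_\nu$. It therefore preserves
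the growth condition, and hence $\cM_\nu$. The same argument applies to the
limiting semiflow. Bounded complete orbits satisfy the growth condition because
$\alpha_0<1$.

It remains to prove convergence. Let $\nu\to0$ and $x_\nu\to x$ in $Y$, and
take the backward orbits on $\cM_\nu$ over $x_\nu$. Each point
$w_{-k}=G_\nu(w_{-k-1})$ has a convergent subsequence, because $G_\nu\to G_0$
on bounded sets and $G_0$ is compact. A diagonal limit is a backward orbit of
$G_0$ with the required growth, so it is the one on $\cM_0$ over $x$. The
argument applies equally to tangent vectors, because $dG_\nu\to dG_0$ in norm
and $dG_0$ is compact. This proves (ii).

For (iii) we adapt the moving gauge of Refs.~\cite{Col,Goo}. By reflection, it
suffices to treat a circle of length $\ell$. Take a large
$\Lambda\ge1+\sup_{q\ge0}[p(q)+q]$. Let $\phi\ge0$ be a smooth bump of unit
integral and width $1/(2\Lambda\ell)$, and let $\psi$ have zero mean and
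$\psi'=\Lambda(1-\ell\phi)$. Evaluate both functions at $x+s(\tau)$, and put
$v=u_x-\psi$. Then
\[
\tfrac12\frac{d}{d\tau}\|v\|_0^2=\int\bigl\{v\,p(\cA)v-\psi'v^2
-s'\psi'v+v\,[p(\cA)\psi-2\psi\psi']\bigr\}dx .
\]
We have
$\Lambda\ell\int\phi v^2\le2\Lambda\ell(\int\phi v)^2+\|v_x\|_0^2$ and
$\int\psi'v=-\Lambda\ell\int\phi v$. With the choice $s'=-2\int\phi v$, the
right-hand side is at most $-\|v\|_0^2+C\|v\|_0$. This gives an absorbing ball
in $H^1$. Since $f$ maps $H^1$ to $H^{-1}$, parabolic smoothing then gives a
compact absorbing set in $H^2$, and hence the attractor $\mathfrak A$.

Fix $r>0$ and a ball $B_R$ that contains the $2r$-neighborhood of
$\mathfrak A$. Choose $\tau_*$ so that $\Phi_\tau(B_R)$ is within $r$ of
$\mathfrak A$ for $\tau\ge\tau_*$. By (i), for small $\nu$, the set $P^j(B_R)$
is within $2r$ of $\mathfrak A$ for $\tau_*\le jh\le3\tau_*$. By iteration,
this holds for all $jh\ge\tau_*$. The $\omega$-limit set of $B_R$ is compact
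and lies on $\cM_\nu$, by (ii). As $r$ is arbitrary, the proof of
Theorem~\ref{t1} is complete.

Parts (i) and (ii) give a precise meaning to the equivalence proposed in
Ref.~\cite{Tan}. In the coordinates $Y$, the map $P^{\lfloor\tau/h\rfloor}$ on
$\cM_\nu$ is a $C^1$-small perturbation of the time-$\tau$ map of an ordinary
differential equation on $\cM_0$. The persistence theorems of Ref.~\cite{HPS}
therefore apply. In particular, the orbits in a compact hyperbolic set of
\E{nik} without equilibria form a normally hyperbolic, plaque expansive
lamination. The chemical system then contains a nearby homeomorphic copy of
that set, on which $P^{\lfloor\tau/h\rfloor}$ moves points along the images of
these orbits. In one dimension, (i) and (iii) also show that every weak limit
of invariant probability measures on $\mathfrak A_\nu$ is invariant for
$\Phi_\tau$. Thus the limits of the stationary power spectra of the chemical
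phase are stationary spectra of \E{nik}.

We turn to the parameter conditions. The nonlocal CGL equation of
Refs.~\cite{TK,Tan} is
\begin{equation}
\partial_tA=A-\alpha|A|^2A-\cD(-\nabla^2)A,\qquad
\cD(q)=\delta q+\frac{\Gamma q}{\rho^2+q},
\label{cgl}
\end{equation}
with $\alpha=1+ic_2$, $\delta=\delta_1+i\delta_2$, $\delta_1>0$,
$\Gamma=K(1+ic_1)$ and $\zeta=\arg\rho\in[0,\pi/4)$. The angle $\zeta$ measures
the delay of the coupling. We work in a rotating frame in which the uniform
solution is $A_0=e^{i\omega_0t}$ with $\omega_0\ne0$, and take
$\mu=\Gamma\in\mathbb C\simeq\R^2$.

\begin{theorem}\label{t2}
Put $z=\delta\bar\rho^{\,2}/\alpha$. The TBF points of order $3$ of \E{cgl} are
exactly the values
\begin{equation}
\Gamma=i\alpha xe^{2i\zeta}-\delta\rho^2,\qquad
x=\sin2\zeta\pm\sqrt{\sin^22\zeta-2\re z},
\label{loc}
\end{equation}
for which $\sin^22\zeta>2\re z$, $x\ne0$, $x\im z+\re(ze^{2i\zeta})>0$, and
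$\re\cD(q)>-1$ for all $q>0$.
\end{theorem}

To prove this, put $A=A_0(1+v)$. The linearized equation is
$\dot v=J(q)v\equiv-\alpha(v+\bar v)-\cD(q)v$. As a real $2\times2$ matrix, $J$
has trace $-2(1+\re\cD)$ and determinant
\[
|\cD|^2+2\re(\bar\alpha\cD)
=\frac{q\,(C_0+C_1q+C_2q^2+|\delta|^2q^3)}{|\rho^2+q|^2}.
\]
With $D_0=\delta+\Gamma/\rho^2$, the coefficients are
\begin{gather*}
C_0=2|\rho|^4\re(\bar\alpha D_0),\qquad
C_1=|D_0\rho^2|^2+2\re[\bar\alpha(\delta\bar\rho^{\,2}+D_0\rho^2)],\\
C_2=2\re(\bar\delta D_0\rho^2+\bar\alpha\delta).
\end{gather*}
The other eigenvalue of $J(0)$ is $-2$, so $\lambda=-\frac12[1+O(q)]\det J$.
The first part of (B) therefore reads $C_0=C_1=0$ and $C_2>0$. Now $C_0=0$
means $D_0=i\alpha x/|\rho|^2$ with real $x$, and then
\[
C_1=|\alpha|^2(x^2-2x\sin2\zeta+2\re z),\qquad
C_2=\frac{2|\alpha|^2}{|\rho|^2}\bigl[x\im z+\re(ze^{2i\zeta})\bigr].
\]
When $C_0=C_1=0<C_2$, the determinant is positive for all $q>0$, so the rest of
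(B) says that the trace is negative. Condition (C) says that
$\partial C_1/\partial x\neq0$, that is, $x\ne\sin2\zeta$. Finally,
$Z\cdot(A_0v)=\im(\bar\alpha v)/\omega_0$, so
$\gamma=-\omega_0\im(\bar\alpha D_0)$, and (D) says that $x\ne0$.
This proves Theorem~\ref{t2}.

Suppose that $\delta_2=0$, $\zeta>0$ and $c_2\tan2\zeta\ne1$. Then $\re z\neq0$
and $\re(ze^{2i\zeta})=\delta_1|\rho/\alpha|^2>0$. For small $\delta_1$, the
lower sign in \E{loc} satisfies all the conditions and gives
\begin{equation}
\Gamma=\frac{i\delta_1|\rho|^2e^{4i\zeta}}{\bar\alpha\sin2\zeta}+O(\delta_1^2).
\label{weak}
\end{equation}
For $c_2=1$, the leading term is the critical coupling of Ref.~\cite{Tan}. The
correction cannot be dropped when $\nu\to0$ at fixed $\delta_1$, since the
leading term alone gives $C_1=|\alpha|^2(\re z/\sin2\zeta)^2>0$.

Theorem~\ref{t2} also gives points with no delay, which first-order phase
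reduction does not find. For example, take $\rho=1$, $c_1=c_2=1$, $K=1/8$ and
$\delta=(3-5i)/8$. Then $x=-1/2$ and
\[
\det J=\frac{q^3(16+17q)}{32(1+q)^2},
\]
and all the conditions hold.

Next we consider the three-species systems behind \E{cgl},
\begin{equation}
\partial_tV=F_\eta(V)+\eta(d\,\nabla^2V+kS),\qquad
\tau_S\partial_tS=-S+\nabla^2S+V_1 .
\label{three}
\end{equation}
Here $V,k\in\R^2$ and $d,\tau_S>0$. The steady state $V=0$ of $F_\eta$ has a
nondegenerate supercritical Hopf bifurcation at $\eta=0$, with frequency
$\omega_0>0$ and cubic coefficient proportional to $\alpha=1+ic_2$. The
extended Brusselator of Ref.~\cite{Tan} has this form.

\begin{theorem}\label{t3}
If $c_2\omega_0\tau_S\ne1$, then for every small $\eta>0$, \E{three} has a TBF
point of order $3$ in a two-parameter family of values of $(d,k)$.
\end{theorem}

This theorem and the next one use the stability of conditions (B) and (C).

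\begin{lemma}\label{lem}
Let $M(q;\mu)$ be a smooth family of matrices that satisfies (B) and (C) at
$\mu^*$. Suppose that $M(0;\mu)$ has the simple eigenvalue $1$, with the others
inside the unit circle. Let $M_l\to M$ with all derivatives, for $q\in[0,q_1]$
and $\mu$ near $\mu^*$, and let $1$ be an eigenvalue of each $M_l(0;\mu)$. Then
for large $l$ there are points $\mu_l\to\mu^*$ at which $M_l$ satisfies (C),
and satisfies (B) for $q\le q_1$.
\end{lemma}

Indeed, the inverse function theorem gives $\mu_l$. Taylor's theorem then gives
$\lambda(q)<0$ on an interval $(0,q_0]$ independent of $l$, and continuity of
the spectrum covers $[q_0,q_1]$.

To prove Theorem~\ref{t3}, put $S=\sqrt\eta\,s$ and use a Hopf normal form
coordinate $A$ with $V_1=\sqrt\eta(A+\bar A)+O(\eta)$. Uniform solutions obey
\[
\dot A=i\omega_0A+\eta(g_1A-g_3\alpha|A|^2A+\tilde ks)+O(\eta^{3/2}),
\]
where $\re g_1>0$, $g_3>0$, and $k\mapsto\tilde k$ is a real-linear isomorphism
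onto $\mathbb C$. Put $\rho^2=1+i\omega_0\tau_S$, so that
$\tan2\zeta=\omega_0\tau_S$. Fix a small $\delta_1$, and let $\Gamma$ vary near
the TBF point (\ref{weak}). Define
\[
g=\frac{\re g_1}{1-\re\Gamma},\qquad \tilde k=g\Gamma\rho^2,\qquad
d=g\delta_1 .
\]
The Hopf theorem gives a stable cycle $A_0$, smooth in $(\sqrt\eta,\Gamma)$,
with $g_3|A_0|^2=g+O(\sqrt\eta)$. Write the perturbations of $A$ and $s$ in the
mode $q$ as $A_0v$ and $r+2\re[A_0v/(\rho^2+q)]$. Since $d$ is a scalar, we
obtain, uniformly in $q\ge0$,
\begin{align*}
\dot v&=\eta[gJ(q)+J_{\rm osc}(t,q)]v+O(\eta|r|+\eta^{3/2}|v|),\\
\tau_S\dot r&=-(1+q)r+O(\sqrt\eta\,|v|+\eta|r|).
\end{align*}
The bounded term $J_{\rm osc}$ carries the factor $\bar A_0/A_0$, so its time
average is $O(\sqrt\eta)$.

For $q\ge q_1$, with $q_1$ large and independent of $\eta$, these equations make
$|v|^2+r^2$ strictly decreasing. For $q\le q_1$, one multiplier is close to
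$e^{-(1+q)T/\tau_S}$. The off-diagonal blocks of the monodromy matrix are
$O(\eta)$ and $O(\sqrt\eta)$. Its restriction to the complementary invariant
plane is therefore $\widehat M=I+\eta TgJ(q)+O(\eta^{3/2})$, smoothly in
$(\sqrt\eta,q,\Gamma)$. Lemma~\ref{lem}, applied to
$\exp(\eta^{-1}\log\widehat M)$, gives (B) and (C).

For (D), use the adjoint equation $\dot Z_S=Z_S/\tau_S-\eta k\cdot Z_V$ and
integrate by parts:
\[
\gamma=\frac\eta T\int_0^TZ_V\cdot
\bigl[d\,\ddot V_0+k(1+\tau_S\partial_t)^{-1}\ddot S_0\bigr]dt
=-\eta g\omega_0\im(\bar\alpha D_0)+O(\eta^{3/2}).
\]
In the last step, $Z_V$ is given to leading order by the left null vector of
$J(0)$. Thus $\gamma\ne0$, which proves Theorem~\ref{t3}.

We now remove the third species altogether.

\begin{theorem}\label{t4}
Let $0<d_1<d_2$ and $m\ge3$. There is a family of two-species mass-action
kinetics, with a limit cycle at positive concentrations, for which \E{rd} with
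$\cD(q)=q\diag(d_1,d_2)$ has a TBF point of order $m$. Hence Theorem~\ref{t1}
applies to this family for every $p$ of degree $m$ as in \E{lim}.
\end{theorem}

The statement is sharp. A single species has no limit cycle, and for $d_1=d_2$
we have $\lambda(q)=-d_1q$, which violates (B).

The idea is to let the cycle spend nearly all of its time at $m-1$ points, so
that the monodromy matrix becomes an explicit product. For
$\mu=(\mu_0,\dots,\mu_{m-2})$, define
\[
G_i=\begin{pmatrix}1&0\\ \mu_i&1\end{pmatrix}\quad(1\le i\le m-2),\qquad
G_{m-1}=\begin{pmatrix}1+\mu_0&-1\\-\mu_0&1\end{pmatrix}.
\]
These matrices have determinant $1$. With $D=\diag(d_1,d_2)$ we have
$G_i^{-1}DG_i=d_1I+(d_2-d_1)E_i$, where the $E_i$ are the projections
\[
E_i=\begin{pmatrix}0&0\\ \mu_i&1\end{pmatrix},\qquad
E_{m-1}=\begin{pmatrix}-\mu_0&1\\-\mu_0(1+\mu_0)&1+\mu_0\end{pmatrix}.
\]
Put $t_0=1/(d_2-d_1)$, $a=(m-1)d_1t_0$, $s=1-e^{-q}$ and $W=\diag(1,b)$.
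Consider the product, with later factors on the left,
\begin{equation}
M_b(q)=W\prod_{i=1}^{m-1}e^{-qt_0G_i^{-1}DG_i}
=(1-s)^a\,W\prod_{i=1}^{m-1}(I-sE_i).
\label{Mb}
\end{equation}
For $b=0$, its eigenvalues are $0$ and $(1-s)^a\pi(s)$, where
\[
\pi(s)=1+\mu_0s+s^2\sum_{i=1}^{m-2}\mu_i(1-s)^{m-2-i}.
\]
The map $\mu\mapsto\pi$ is an affine bijection onto the polynomials of degree
at most $m-1$ with $\pi(0)=1$. Choose $\mu^*$ so that $\pi$ is the Taylor
polynomial of $(1-s)^{-a}$; in particular, $\mu_0^*=a>0$. All Taylor
coefficients of $(1-s)^{-a}$ are positive. Hence $0<(1-s)^a\pi(s)<1$ for every
$q>0$, and
\[
(1-s)^a\pi(s)=1-\frac{a(a+1)\cdots(a+m-1)}{m!}\,q^m+O(q^{m+1}).
\]
This is (B). Condition (C) holds because the Taylor coefficients of $\log\pi$
in $q$ depend triangularly on the coefficients of $\pi$, with unit diagonal.
As $q\to\infty$, $M_b(q)\to0$ uniformly for bounded $b$ and $\mu$. By
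Lemma~\ref{lem}, we can therefore fix a small $b>0$ for which $M_b$ satisfies
(B) and (C) at a point near $\mu^*$.

We next approximate $M_b$ by the monodromy matrix of a planar limit cycle.
The first columns of all the $G_i$ have positive first entries. Take the graph
of a function that has these tangent directions in order, and close it up to a
smooth Jordan curve $c(\theta)$, $\theta\in\R/\mathbb Z$. Parametrize it so
that $c'(\theta_i)=G_ie_1$ at points $0<\theta_1<\dots<\theta_{m-1}<1$. Choose
a smooth matrix function $G(\theta)$ with
\[
Ge_1=c',\qquad \det G>0,\qquad G(\theta_i)=G_i,\qquad G(\theta+1)=G(\theta)W .
\]
A partition of unity does this, because the conditions on the second column are
convex. Since embeddedness and $\det G>0$ are open conditions, $c$ and $G$ can
be chosen to depend smoothly on $\mu$ near the point just found.

Given a smooth periodic $\varrho>0$, define time by $dt=\varrho\,d\theta$, and
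put $U_0=c(\theta)$ and $X=G/\varrho$. Then $\dot U_0=Xe_1$, and
$\dot XX^{-1}$ is periodic. With $\mathsf n$ the unit normal to the curve,
define $F$ near the curve by
\[
F(c+y\,\mathsf n)=\dot U_0+y\,\dot XX^{-1}\mathsf n .
\]
Then $U_0$ is a periodic orbit of $F$, and $F'(U_0)=\dot XX^{-1}$. Its
multipliers are $1$ and $b$, so (A) holds. The substitution $v=X\tilde v$ shows
that $M(q)$ is conjugate to $W$ times the propagator over $[0,1]$ of
\[
\frac{d\tilde v}{d\theta}=-q\varrho(\theta)\,\widetilde D(\theta)\tilde v,
\qquad \widetilde D=G^{-1}DG .
\]
Let $\varrho$ tend weakly to the measure with mass $t_0$ at each $\theta_i$.
Then this matrix converges to \E{Mb}, with all derivatives in $(q,\mu)$ on
compact sets. An energy estimate for $G\tilde v$ bounds its spectral radius by
\[
\exp\int_0^1\bigl(|G'G^{-1}|-qd_1\varrho\bigr)d\theta ,
\]
which is less than $1$ for large $q$, uniformly along the sequence. By
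Lemma~\ref{lem}, (B) and (C) hold for $\varrho$ close enough to the limit.

To secure (D), note that $Z^{\mathsf T}=e_1^{\mathsf T}X^{-1}$. An integration
by parts gives
\[
T\gamma=\int_0^1\bigl[\widetilde D_{11}'\log\varrho
+e_1^{\mathsf T}G^{-1}Dc''\bigr]d\theta .
\]
We have $\widetilde D_{11}(\theta_1)=d_1$ and
$\widetilde D_{11}(\theta_{m-1})=d_1-\mu_0(d_2-d_1)<d_1$. Hence
$\widetilde D_{11}'<0$ on some interval that contains no $\theta_i$. Multiply
each $\varrho$ of the sequence by $e^{-\Lambda\phi}$, where $\phi\ge0$ is a
bump supported in that interval. This leaves the weak limit unchanged, and it
adds $\Lambda\int\phi|\widetilde D_{11}'|$ to $T\gamma$. Taking $\Lambda$ large
for each $\varrho$, we obtain $\gamma>0$ for all $\mu$ in a fixed neighborhood.
Thus some smooth family $F$ has a TBF point of order $m$.

Finally, by Lemma~\ref{lem} and the energy estimate for large $q$, such a point
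survives any change of $F$ that is small, with enough derivatives, near the
cycle. We may therefore take $F$ to be a polynomial. Following Ref.~\cite{Sam},
replace its components by $(U_i/\ell)\,F_i(U_1-\ell,U_2-\ell)$. For large
$\ell$, this moves the cycle into the positive quadrant and changes the
translated field arbitrarily little near it. Each monomial in the $i$th
component now contains $U_i$. It is therefore the mass-action rate of a
reaction that creates or removes one molecule of species $i$, according to its
sign. A coefficient that changes sign with $\mu$ is represented by a pair of
such reactions. This proves Theorem~\ref{t4}.

In conclusion, the Nikolaevskii equation governs the small phase modulations
near every TBF point of order $3$, in the $C^1$ sense and on a
finite-dimensional attracting manifold. Such points occur in the nonlocal CGL
equation, with or without delay, in the three-species systems of
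Ref.~\cite{Tan}, and in two-species mass-action systems with any unequal
diffusion constants. The results have three limitations. First, the scaled
domain $\Omega$ may be arbitrarily large, but the admissible $\nu$ depends on
it. Second, Theorem~\ref{t1} transfers hyperbolic chaos from \E{nik} to the
chemical system, but we have not proved that \E{nik} has such chaos. Third, the
proof of Theorem~\ref{t4} does not bound the order of the reactions. A
two-species example of low order would be a natural candidate for an experiment
on chemical soft-mode turbulence.

\end{document}
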